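\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{tm}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newcommand{\proj}{\mathbf{P}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\barr}{\overline}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Res}{\operatorname{Res}}
\begin{document}
\title{The Hodge Class and the Genus of Linear Sections of Severi Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}
\setcounter{section}{-1}

\section{Summary}
The ground field is $\com$. Fix a degree $d\geq 3$ and a genus
$0\leq g\leq \binom{d-1}{2}$. Put
$$\delta=\binom{d-1}{2}-g, \qquad k=3d+g-2.$$
The Severi variety $S(g,d)$ of irreducible $\delta$-nodal plane curves of
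degree $d$ has dimension $k+1$. Passage through $k$ general points
$p_1,\ldots,p_k$ cuts a curve $C_{d,g}$ out of its closure $\barr{S}(g,d)$.
Write $\gamma$ for the arithmetic genus of $C_{d,g}$ and $\tilde\gamma$ for
the genus of its normalization $\tilde{C}_{d,g}$. Write $\hat\gamma$ for the
geometric genus of the section of $\barr{S}(g,d)$ by $k$ general hyperplanes.
Pandharipande [P1] found formulas for these three numbers when $g=0$.
Closed formulas are given here for every $g$.

Let $N=N_{d,g}$ be the degree of $\barr{S}(g,d)$. Let $T$ be the number of
members of $C_{d,g}$ tangent to a general line, and $F$ the number with a
given general tangent direction at $p_1$. All three are Caporaso--Harris
numbers [C-H]: $T$ and $F$ count the irreducible curves with tangency data
$(0,(d-2,1))$ and $((0,1),(d-2))$. Set
\begin{align*}
\Delta&=(\delta+1)N_{d,g-1}+\frac12\sum d_1d_2\binom{k}{3d_1+g_1-1}
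N_{d_1,g_1}N_{d_2,g_2},\\
\Delta'&=N_{d,g-1}+\frac12\sum \binom{k}{3d_1+g_1-1}
N_{d_1,g_1}N_{d_2,g_2},
\end{align*}
with sums over $d_1+d_2=d$, $g_1+g_2=g$, $d_i>0$. Here $N_{1,0}=N_{2,0}=1$,
and an empty Severi variety has degree $0$.

\begin{tm}\label{plane}
For all $d$ and $g$, the curve $C_{d,g}$ is irreducible, and
\begin{align*}
2\tilde\gamma-2&=\frac{14}{3}kF-\frac{20}{3}N-\frac{35}{6}T-\frac79\Delta,\\
2\hat\gamma-2&=\frac{11}{3}kF+\Big(k-\frac{20}{3}\Big)N-\frac{35}{6}T
-\frac79\Delta,\\
2\gamma-2&=\frac{35}{3}kF+\Big(k-\frac{44}{3}\Big)N-\frac{95}{6}T
-\frac19\Delta-2\Delta'.
\end{align*}
The degree $\lambda$ of the Hodge bundle on $\tilde{C}_{d,g}$ and the number
$\kappa$ of cuspidal members are
$$\lambda=\frac13kF-\frac13N-\frac23T+\frac19\Delta,\qquad
\kappa=4kF-4N-5T-\frac23\Delta.$$
\end{tm}

The formulas of [P1] involve Severi degrees only. One would like a formula
of that shape which is uniform in $g$. There is none.

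\begin{tm}\label{none}
Let $G$ be one of $2\gamma-2$, $2\hat\gamma-2$, $2\tilde\gamma-2$, and fix
$m\geq 1$. There is no identity
$$P(d,g)\,G=\sum_{|j|\leq m}P_j(d,g)\,N_{d,g-j}
+\sum_{\substack{d_1+d_2=d,\ d_i>0\\ g_1+g_2\geq g-m}}
c\;N_{d_1,g_1}N_{d_2,g_2}$$
valid for all $d$ and $g$, where $P\neq 0$ and the $P_j$ are polynomials and
$c$ is an arbitrary function of all the indices.
\end{tm}

The formulas extend beyond the plane. Theorem \ref{dp} gives $\lambda$,
$\kappa$, $\tilde\gamma$, $\hat\gamma$ in every genus on del Pezzo surfaces.
Theorem \ref{ample} gives the arithmetic and geometric sectional genera of
the $\delta$-nodal locus on {\em every} nonsingular projective surface, in
terms of G\"ottsche's series, when the linear system is sufficiently ample.

The earlier work is as follows. Diaz and Harris [D-H] expressed the canonical
class of the Severi variety in tautological classes. This reduces the genus
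problem to finding $\lambda$. Ran [R] treated genus $1$. Vakil [V] reached
$g\leq 3$ by using divisor relations on $\barr{M}_g$ special to low genus.
Fedorchuk [F] gave a recursion for $\lambda$ in every genus, with a new
unknown for each pair of tangency sequences. The genera in Theorem
\ref{plane} could therefore be computed case by case. Hodge integrals on
toric surfaces are also related to refined tropical counts by Bousseau [B].
On an arbitrary surface, cuspidal counts are known to be given by universal
polynomials [L-T], which were computed in low codimension in [K].

The main point here is that no new recursion is needed. The Hodge degree is
fixed by a single intersection formula, Proposition \ref{main}. For the plane
this formula was suggested by the Virasoro constraint $L_1$ of [E-H-X], a
theorem of Givental [Gi]. It can be extracted from that constraint by
evaluating the contributions of contracted elliptic curves. The proof below
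is instead a residue calculation on a ramification divisor, valid on any
surface. The same divisor was studied in genus $0$ and $1$ by Ran. The
calculation is in the spirit of the index theorem of Camacho and Sad [C-S].

\section{The Hodge Class of a Family Through Fixed Points}
Let $S$ be a nonsingular projective surface with Chern classes $c_1,c_2$.
Let $\Gamma$ be a nonsingular projective curve, possibly disconnected. Let
$\pi:U\to\Gamma$ be a family of connected nodal curves of genus $g$ with $U$
nonsingular, and let $s_1,\ldots,s_k$ be disjoint sections. Let $f:U\to S$ be
a morphism which contracts each $s_a$ to a point. Put
$$\omega=\omega_\pi,\qquad \NN=\omega\otimes f^*K_S^{-1},\qquad
\lambda=\deg\pi_*\omega,\qquad \Psi=\sum_a\omega\cdot s_a.$$
The Jacobian determinant $J$ of $f$ is a section of
$\NN\otimes\pi^*K_\Gamma$. The family is called {\em regular} if:
\begin{enumerate}
\item[(i.)] $\operatorname{div}(J)=Z+\pi^*Q$, where $Q$ is a divisor on
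$\Gamma$ and $Z$ is an effective divisor finite over $\Gamma$. At each point
of $Z$, the fiber of $\pi$ is nonsingular and is immersed by $f$.
\item[(ii.)] On every fiber, $\NN(-\sum s_a)$ has degree $g$ and $H^1=0$.
\end{enumerate}

\begin{pr}\label{main}
For a regular family,
\begin{equation}\label{key}
\NN^2=3(\lambda+\Psi).
\end{equation}
\end{pr}

\noindent
Equation (\ref{key}) determines the canonical degree of $\Gamma$. Let
$N=\deg f$ and $B=\omega\cdot f^*c_1$. Let $\Delta$ be the number of nodes in
the fibers of $\pi$.

\begin{pr}\label{can}
Let the family be regular. Assume the vertical differential
$\omega^{-1}\to f^*T_S$ has exactly $\Delta+\kappa$ zeros, all simple, where
$\kappa=\deg Q$. Then
\begin{align}
9\lambda&=3\Psi-c_1^2N-2B+\Delta,\label{lam}\\
\kappa&=\Big(c_2-\frac43c_1^2\Big)N-\frac53B+4\Psi-\frac23\Delta,\label{kap}\\
\deg K_\Gamma&=\Big(c_2-\frac{31}{18}c_1^2\Big)N-\frac{35}{18}B
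+\frac{14}{3}\Psi-\frac79\Delta.\label{kan}
\end{align}
\end{pr}

\section{Computing The Hodge Class}
\subsection{Differentiation along $Z$}
All the formulas are additive over the components of $\Gamma$, so assume
$\Gamma$ is connected. We use the analytic topology.

Let $V\subset\Gamma$ be a small disc with coordinate $t$. A {\em chart} over
$V$ is a pair $(\zeta,x)$ of functions on a neighborhood of
$Z\cap\pi^{-1}(V)$ such that $\zeta$ is an equation of $Z$, $(x,t)$ are local
coordinates, and $x$ is locally pulled back from $S$. Charts exist by (i).
Subscripts $x$ and $t$ denote partial derivatives in these coordinates.

If $y$ is locally pulled back from $S$, then $dx\wedge dy=y_t\,dx\wedge dt$
is a multiple of $J$. Hence $\zeta$ divides $y_t$. In particular, a second
choice $x'$ satisfies $x'_t=b\,\zeta\,x'_x$ with $b$ holomorphic, and
\begin{equation}\label{change}
\partial_t|_{x'}=\partial_t|_x-b\,\zeta\,\partial_x.
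\end{equation}
Therefore
$$D\phi=\phi_t\,dt \pmod \zeta$$
is independent of the chart. It is a derivation from functions near $Z$ to
$\pi^*K_\Gamma|_Z$, and it kills functions pulled back from $S$.

Let $Y\leq Z$ be an effective divisor. It is finite and flat over $\Gamma$,
so there are trace and norm maps $\Tr_Y$ and $\Nm_Y$. If $\eta$ is an equation
of $Y$, then
$$\Tr_Y\phi=\Res\,\phi\,\frac{\eta_x}{\eta}\,dx.$$
Here $\Res$ is the sum of the residues along $Z$ in a fiber. Being a contour
integral, it is holomorphic in $t$. The divisor $Y$ need not be reduced.

Identify $H^1(\Gamma,K_\Gamma)$ with $\com$ so that a line bundle on $\Gamma$
with frames $e_j=u_{ij}e_i$ has degree $[d\log u_{ij}]$. For a line bundle
$\LL$ on $U$, choose frames $e_j=u_{ij}e_i$ near $Z$ over a cover of $\Gamma$
by small discs. Define
$$h_Y(\LL)=\big[\Tr_Y(Du_{ij}/u_{ij})\big]\in H^1(\Gamma,K_\Gamma)=\com.$$
This number does not depend on the frames. It is additive in $\LL$ and in $Y$.

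\begin{lm}\label{easy}
Let $n$ be the degree of $Z$ over $\Gamma$. Then
$$h_Z(f^*K_S)=0,\qquad h_Z(\pi^*\MM)=n\deg\MM,\qquad
h_{s_a}(\LL)=\LL\cdot s_a.$$
\end{lm}
\begin{proof}
$D$ is zero on functions from $S$ and equals $d$ on functions from $\Gamma$.
This gives the first two equations. Since $s_a$ is contracted, it lies in $Z$
and $x$ is constant on it. So $D$ restricts to ordinary differentiation along
$s_a$.
\end{proof}

\subsection{Two trace formulas}
\begin{lm}\label{res}
$2h_Z(\oh(Z))+h_Z(\omega)=Z^2$.
\end{lm}
\begin{proof}
Associate to a chart the holomorphic $1$-form on $V$
$$\Theta(\zeta,x)=\Big(\Res\,\frac{\zeta_{xt}}{\zeta}\,dx\Big)\,dt.$$
It is independent of the coordinate $t$. Let $u$ be a unit. Then
\begin{align*}
\Theta(u\zeta,x)-\Theta(\zeta,x)&=
\Big(\Res\,\frac{u_t\zeta_x+u_x\zeta_t}{u\zeta}\,dx\Big)\,dt,\\
d\log\Nm_Z u&=\Big(\Res\,\frac{u_t\zeta_x-u_x\zeta_t}{u\zeta}\,dx\Big)\,dt.
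\end{align*}
For the second equation, differentiate $\Res\,(\log u)\,\zeta_x\,dx/\zeta$ in
$t$ and integrate by parts in $x$. The sum of the two right sides is
$2\Tr_Z(Du/u)$.

Next replace $x$ by $x'$, and put $v=x'_x$. The form $\zeta_{xt}\,dx$ is the
fiberwise differential of $\zeta_t$. By (\ref{change}), $\zeta_t$ is replaced
by $\zeta_t-b\zeta\zeta_x$. Also $v_t=(b\zeta v)_x\equiv b\zeta_xv$ modulo
$\zeta$. Hence
$$\Theta(\zeta,x')-\Theta(\zeta,x)
=-\Big(\Res\,\frac{b\zeta_x^2}{\zeta}\,dx\Big)\,dt=-\Tr_Z(Dv/v).$$

Now cover $\Gamma$ by discs with charts $(\zeta_i,x_i)$. The $\zeta_i$ are
frames of $\oh(-Z)$ and the $dx_i$ are frames of $\omega$. With
$u_{ij}=\zeta_j/\zeta_i$ and $v_{ij}=dx_j/dx_i$, we have shown
$$\Theta_j-\Theta_i=2\Tr_Z\frac{Du_{ij}}{u_{ij}}-d\log\Nm_Zu_{ij}
-\Tr_Z\frac{Dv_{ij}}{v_{ij}}.$$
The left side is a coboundary. The norm of $\oh_Z(-Z)$ has degree $-Z^2$.
Thus $0=-2h_Z(\oh(Z))+Z^2-h_Z(\omega)$.
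\end{proof}

\noindent
Let $W=Z-\sum s_a$. It is effective, and $\oh(W)$ agrees with
$\NN(-\sum s_a)$ on each fiber.

\begin{lm}\label{hodge}
$h_W(\omega)=\lambda$.
\end{lm}
\begin{proof}
By (ii) and duality, $W$ has degree $g$ and $H^0(\omega(-W))=0$ on each fiber.
So restriction $r:\pi_*\omega\to\pi_*(\omega|_W)$ is an isomorphism of bundles
of rank $g$. Each chart defines a connection on $\pi_*\omega$ over its disc:
$$\nabla_i(\phi\,dx_i)=r^{-1}(D\phi\cdot dx_i).$$
Under $r$, the difference $\nabla_j-\nabla_i$ is multiplication by
$-Dv_{ij}/v_{ij}$. The induced connections on $\det\pi_*\omega$ therefore
differ by $-\Tr_W(Dv_{ij}/v_{ij})$. The differences of any system of local
connections on a line bundle represent minus its degree.
\end{proof}

\subsection{Propositions \ref{main} and \ref{can}}
Write $\NN=\oh(Z)\otimes\pi^*\MM$, where $\MM=\oh(Q)\otimes K_\Gamma^{-1}$.
By Lemma \ref{easy},
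$$h_Z(\omega)=h_Z(\NN)=h_Z(\oh(Z))+n\deg\MM.$$
Lemma \ref{res} then gives
$$3h_Z(\omega)=Z^2+2n\deg\MM=\NN^2.$$
On the other hand, $Z=W+\sum s_a$, so $h_Z(\omega)=\lambda+\Psi$ by Lemmas
\ref{easy} and \ref{hodge}. This proves Proposition \ref{main}.

Since $\NN^2=\omega^2+2B+c_1^2N$ and $\omega^2=12\lambda-\Delta$, equation
(\ref{lam}) follows. Counting the zeros of the vertical differential gives
$$\Delta+\kappa=c_2(f^*T_S\otimes\omega)=c_2N+B+\omega^2,$$
and hence (\ref{kap}). By (ii), $R\pi_*\oh(W)=\oh_\Gamma$, so
$R\pi_*\NN(-\sum s_a)=\MM$. Apply Grothendieck--Riemann--Roch, using
$\NN\cdot s_a=\omega\cdot s_a=-s_a^2$:
$$\kappa-\deg K_\Gamma=\lambda+\frac12(B+c_1^2N)-\Psi.$$
Substitution of (\ref{lam}) and (\ref{kap}) gives (\ref{kan}).

\section{The genus of $C_{d,g}$, $\tilde{C}_{d,g}$}
\subsection{Singularities}\label{sing}
Let $S$ be a del Pezzo surface. If $c_1^2=1$, assume no anticanonical curve
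has a cusp. Let $L$ be a line bundle with $e=c_1\cdot L\geq4$. Put $k=e+g-2$,
and let $p_1,\ldots,p_k\in S$ be general. The case of Theorem \ref{plane} is
$S=\proj^2$, $L=\oh(d)$.

We begin with a standard estimate. Let $\mu:X\to S$ be the normalization of an
integral curve $Y$ of geometric genus $g'$, with $c_1\cdot Y=e'$. Let $R$ be
the zero divisor of $d\mu$, and let $Norm$ be the cokernel of $d\mu$. The
quotient of $Norm$ by its torsion is $\NN(-R)$, where
$\NN=\omega_X\otimes\mu^*K_S^{-1}$.

\begin{lm}\label{bound}
Suppose $\mu$ sends $x_1,\ldots,x_m$ to $m$ general points.
\begin{enumerate}
\item[(a)] If $m>g'$, then $m\leq e'+g'-1-\deg R$ and
$H^1(\NN(-R-\sum x_a))=0$.
\item[(b)] In all cases $m\leq e'+g'-1$. If equality holds, then $R=0$, the
bundle $\NN(-\sum x_a)$ has no cohomology, and $Y$ is nonsingular at the $m$
points.
\end{enumerate}
\end{lm}
\begin{proof}
Divide the space of pointed maps into nonsingular strata on which $\deg R$ is
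constant. By generic smoothness, evaluation from the stratum of $\mu$ to $S^m$
is a submersion at $\mu$. Hence the sections of $\NN(-R)$ coming from this
stratum take arbitrary values at the $x_a$. A line bundle with more than $g'$
independent sections is nonspecial. This proves (a) and the bound in (b).

Suppose equality holds. If $e'\geq2$, part (a) applies. If $e'=1$, the Hodge
index theorem shows $Y$ is a $(-1)$-curve or an anticanonical curve with
$c_1^2=1$. Then $R=0$, and $\NN$ is nonspecial as it has degree $2g'-1$. In
both cases $H^0(\NN)\to\com^m$ is an isomorphism. So $Y$ moves in $m$
parameters. Maps with a marking over a singular point of $Y$ then have fewer
than $2m$ parameters, and cannot dominate $S^m$.
\end{proof}

Let $\tilde C\subset\barr{M}_{g,k}(S,L)$ be the closure of the locus of maps
from nonsingular curves which send each marking $x_a$ to $p_a$.

\begin{lm}\label{types}
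Every map $\mu:X\to S$ in $\tilde C$ is finite, birational onto its image, and
of one of the following types.
\begin{enumerate}
\item[(A)] $X$ is nonsingular and $\mu$ is an immersion.
\item[(B)] $X$ is nonsingular and $\mu$ is an immersion except at one
unmarked point, where it has an ordinary cusp.
\item[(C)] $X$ has one node, the normalization of $X$ is immersed, and the two
branches at the node have transverse images.
\end{enumerate}
\end{lm}
\begin{proof}
Let $Y_i$ be the components of the image, with invariants $e_i,g_i$. Then
$\sum e_i\leq e$ and $\sum g_i\leq g$, while Lemma \ref{bound} gives
$$e+g-2\leq\sum(e_i+g_i-1).$$
As $e\geq4$, the cycle $\mu_*[X]$ is reduced. It is integral of genus $g$, or
integral of genus $g-1$, or it has two components with $g_1+g_2=g$. In the
last two cases, equality holds in Lemma \ref{bound}(b) for each component, and
every $p_a$ is a nonsingular point of the image.

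Let $E$ be a maximal connected contracted subcurve. It carries at most one
marking. By the genus count, it is attached at one or two points. If it is
attached at two, it lies over a singular point of the image and is unmarked.
Stability thus forces $E$ to have genus $1$ and to be attached once to the
normalization $X'$ of a curve of genus $g-1$. Such a map is not in $\tilde C$.
Indeed, take a one-parameter smoothing and normalize its image. The central
fiber $X_0$ is reduced of arithmetic genus $g$. The bijection $X'\to X_0$ is
unramified, because $X'\to S$ is. So it is an isomorphism, a contradiction.

Suppose $X$ is nonsingular. Lemma \ref{bound}(a) gives $\deg R\leq1$. Let
$\deg R=1$. By Lemma \ref{bound}(b), such curves have at most $k$ parameters,
so $R$ is not a marking. Also $h^0(\NN(-R))=k$, so every section of $\NN(-R)$
comes from the stratum $\deg R=1$. Near $R$, the maps in this stratum have the
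form
$$u\mapsto(a+u^2,\ b+b_2u^2+b_3u^3+\cdots).$$
The normal component of a variation is
$\dot b-\dot ab_2-\frac32\dot ab_3u+O(u^2)$. The bundle $\NN(-R)$ has degree
at least $2g+1$, so it separates $1$-jets. Hence $b_3\neq0$, and the cusp is
ordinary.

Otherwise $X$ has one node. Let $\nu$ be the map from the normalization, and
let $y,y'$ lie over the node. By Lemma \ref{bound}(b), $\nu$ is an immersion
and moves in a nonsingular family of dimension $k$. Its normal bundle is very
ample if $X$ is irreducible. If $X$ is reducible, the normal bundle is
globally generated on a component with $e_i\geq2$. Either way, some section
vanishes at exactly one of $y,y'$. So the equation $\nu(y)=\nu(y')$ defines a
nonsingular space of triples $(\nu,y,y')$ of dimension $k$. Triples with
tangent branches are critical points of the projection to $\nu$. The critical
values have fewer than $k$ parameters, so none passes through all the $p_a$.
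\end{proof}

\begin{lm}\label{reg}
Every map through the $p_a$ of the kind described in Lemma \ref{types} lies in
$\tilde C$. The curve $\tilde C$ is nonsingular, and its universal family
satisfies the hypotheses of Proposition \ref{can}. The divisor $Q$ is the
reduced set of maps of type (B).
\end{lm}
\begin{proof}
The maps have no automorphisms. Their deformations and obstructions, with the
$p_a$ fixed, lie in $H^0$ and $H^1$ of $Norm(-\sum x_a)$. The restriction of
$J$ to a fiber is the image of the tangent vector under $Norm\to\NN$.

In type (A), $Norm=\NN$. Lemma \ref{bound}(a) gives $h^1=0$ and $h^0=1$. So
$J$ does not vanish identically on the fiber.

In type (C), again $Norm=\NN$. The sections of $\NN$ vanishing at the node
form the normal bundle of $\nu$. By Lemma \ref{bound}(b), $h^1=0$, and $H^0$
is spanned by a section which is nonzero at the node. So the node is smoothed
to first order, $U$ is nonsingular, and $f$ is \'etale at the node. Thus $J$
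vanishes on no component of the fiber. The vertical differential has a simple
zero at the node.

In type (B), $\NN(-R-\sum x_a)$ has no cohomology. Hence $H^1$ vanishes for
both $Norm(-\sum x_a)$ and $\NN(-\sum x_a)$. The tangent vector is the torsion
section $u^{-1}\mu_u$. In suitable coordinates,
$$f=(u^2+2t,\ u^3+3tu)\pmod{(u^4,tu^2,t^2)}.$$
So $J$ is divisible by $t$, and $J/t=-6$ at the cusp. The fiber occurs once in
$\operatorname{div}(J)$, and $Z$ misses the cusp. The derivative
$f_u=(2u,3t)+\cdots$ has a simple zero there.
\end{proof}

\subsection{The Geometric Genus}
The invariants of the family over $\tilde C$ are all enumerative.
The degree of $f$ is the number $N=N_{L,g}$ of integral genus $g$ curves in
$|L|$ through $k+1$ general points.

The differential embeds $\omega^{-1}|_{s_a}$ in the trivial bundle with fiber
$T_{p_a}S$. So $\omega\cdot s_a$ is the number $F$ of members with a given
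general tangent direction at $p_a$. By symmetry, $\Psi=kF$.

Let $H$ be a general curve in a very ample system. The ramification points of
$f^{-1}(H)\to\tilde C$ are the tangencies with $H$. Their number is
$\omega\cdot f^*H+NH^2$. Taking $H$ pluri-anticanonical determines $B$. On the
plane, taking a line gives
\begin{equation}\label{tang}
B=3(T-N).
\end{equation}

Finally, $\Delta$ counts the maps of type (C). They are obtained by gluing a
pair of branches, and any two branches are transverse by the proof of Lemma
\ref{types}. With $\delta=p_a(L)-g$,
$$\Delta=(\delta+1)N_{L,g-1}+\frac12\sum(L_1\cdot L_2)
\binom{k}{c_1\cdot L_1+g_1-1}N_{L_1,g_1}N_{L_2,g_2},$$
where $L_1+L_2=L$ and $g_1+g_2=g$.

Let $V\subset|L|$ be the closure of the locus of integral curves of genus $g$.
Let $\hat C$ be the normalization of a general curve section of $V$. Define
$2\tilde\gamma-2$ and $2\hat\gamma-2$ to be the canonical degrees of
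$\tilde C$ and $\hat C$.

\begin{tm}\label{dp}
Let $S$ and $L$ be as in Section \ref{sing}. In every genus, the Hodge degree,
the number of cuspidal members, and $2\tilde\gamma-2$ are given by
(\ref{lam}), (\ref{kap}), (\ref{kan}) with $\Psi=kF$. Moreover,
\begin{equation}\label{diff}
2\hat\gamma-2\tilde\gamma=k(N-F).
\end{equation}
\end{tm}
\begin{proof}
Only (\ref{diff}) remains. Let $M$ be the space of unpointed stable maps. Near
the image of $\tilde C$, it is nonsingular and maps quasi-finitely and
birationally to $V$. So there it is an open subset of the normalization
$V^\nu$.

Consider the intersection in $V^\nu$ of the $k$ hyperplanes defined by the
$p_a$. It has no isolated points. By the first paragraph of the proof of Lemma
\ref{types}, all but finitely many of its points are integral curves of genus
$g$. Such a curve underlies just one stable map. The intersection is therefore
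the image of $\tilde C$. A general point of any of its components is a curve
through $k+1$ general points. By Lemma \ref{bound}(b), the intersection is
transverse there, and $\tilde C$ maps birationally onto it.

The map $\tilde C\to M$ is an immersion with normal bundle
$\bigoplus s_a^*\NN$, of degree $kF$. If $\xi$ is the hyperplane class, we get
$K_{V^\nu}\cdot\xi^k=2\tilde\gamma-2-kF$. Adjunction on a general section
gives $2\hat\gamma-2=K_{V^\nu}\cdot\xi^k+kN$.
\end{proof}

For the plane, $\tilde C=\tilde C_{d,g}$, $c_1^2=9$, and $c_2=3$. Theorem
\ref{dp} and (\ref{tang}) give the formulas for $\lambda$, $\kappa$,
$\tilde\gamma$, $\hat\gamma$ in Theorem \ref{plane}.

\subsection{The Arithmetic Genus}\label{arith}
We use the description of $\barr{S}(g,d)$ in codimension $1$ from
[D-H, \S1]; see also [P1, \S3] and [V, \S3.1]. Outside a subset of codimension
$2$, the members have $\delta$ nodes, or $\delta+1$ nodes, or nodes and a
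single cusp, tacnode, or triple point. There $\barr{S}(g,d)$ is singular only
at the cuspidal and the $(\delta+1)$-nodal curves. At a cuspidal curve it is
locally the product of a nonsingular space and an ordinary cusp. At a
$(\delta+1)$-nodal curve it is the product of a nonsingular space and the
coordinate axes of $\com^b$. Here $b=\delta+1$ for an irreducible curve, and
$b=d_1d_2$ for a curve with two components.

A cusp adds $1$ to the arithmetic genus, and $b$ axes add $b-1$. So a general
curve section has arithmetic genus $\hat\gamma+\kappa+\Delta-\Delta'$. The
excluded subset has dimension less than $k$, so $C_{d,g}$ misses it. Hence
$\barr{S}(g,d)$ is Cohen--Macaulay along $C_{d,g}$. The generically reduced
section $C_{d,g}$ is then reduced. By the Koszul resolution, it has the same
Hilbert polynomial as a general section. Thus
$$\gamma=\hat\gamma+\kappa+\Delta-\Delta',$$
which is the remaining formula of Theorem \ref{plane}.

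\subsection{Irreducibility}
The variety $S(g,d)$ is irreducible [H]. Let $I$ be the variety of its members
together with $k$ distinct points on them. It suffices to show that the fiber
square of $I$ over $(\proj^2)^k$ has only one dominating component. Such a
component has dimension $2k+2$. At its general point the two curves $Y,Y'$ are
distinct, so it maps generically finitely, hence dominantly, to $S(g,d)^2$. It
is therefore enough to show that, for general $Y$, the monodromy of $Y\cap Y'$
as $Y'$ varies is the full symmetric group.

The variety of triples $(Y',p,q)$ with $p\neq q$ on $Y'$ is irreducible. It
maps equivariantly to the space of pairs $(p,q)$, which is homogeneous under
$PGL_3$ with connected stabilizer. So the fibers are irreducible, and so is
the locus where $p,q\in Y$. The monodromy is thus $2$-transitive.

Now glue $d$ general lines at $d-1+g$ of their intersection points to form a
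connected curve of genus $g$. The normal bundle of each line has $H^1=0$, so
the resulting stable map is unobstructed and smoothable. Moving one line
around a simple tangent to $Y$ gives a loop of such maps whose monodromy is a
transposition. The space of maps is nonsingular along the loop, so the loop
can be pushed into $S(g,d)$. A $2$-transitive group containing a transposition
is symmetric. Theorem \ref{plane} is proven.

\section{Ample Systems on Arbitrary Surfaces}
\subsection{The formulas}
Let $S$ be any nonsingular projective surface, and let $K=K_S$. Fix $\delta$.
Call $L$ {\em sufficiently ample} if it is $n$-very ample with $n$ large in
terms of $\delta$. Let $V_\delta\subset|L|$ be the closure of the
$\delta$-nodal locus, and let $N_\delta$ be its degree. G\"ottsche's
conjecture [Go], proven in [T] and [K-S-T], provides universal series
$a_i\in z\mathbb{Q}[[z]]$ such that
$$N_\delta=[z^\delta]\,e^A,\qquad A=a_1L^2+a_2LK+a_3K^2+a_4c_2,$$
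for sufficiently ample $L$. Define power series $\alpha,\beta,\varphi$ by
$$(z\alpha)'=2-4za_1',\qquad (z\beta)'=1-2za_2',\qquad (z^2\varphi)'=z\alpha.$$
They begin $\alpha=2-6z+56z^2$, $\beta=1-2z+26z^2$, $\varphi=1-2z+14z^2$. Put
$$\mathsf{B}=\alpha\,LK+\beta\,K^2,\qquad
\mathsf{P}=\varphi\,\big(\chi(L)-zA'\big)-\alpha\,\chi(\oh_S).$$

\begin{tm}\label{ample}
Let $L$ be sufficiently ample. A general curve section of $V_\delta$ has
$\kappa$ cusps, geometric genus $\hat\gamma$, and arithmetic genus
$\hat\gamma+\kappa+\delta N_{\delta+1}$, where
\begin{align*}
\kappa&=[z^\delta]\,e^A\Big(c_2-\frac43K^2+\frac53\mathsf{B}+4\mathsf{P}
-\frac23A'\Big),\\
2\hat\gamma-2&=[z^\delta]\,e^A\Big(\chi(L)-2-zA'+c_2-\frac{31}{18}K^2
+\frac{35}{18}\mathsf{B}+\frac{11}{3}\mathsf{P}-\frac79A'\Big).
\end{align*}
\end{tm}

\noindent
In the proof, $L$ is fixed and all series are taken modulo a fixed power of
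$z$. The {\em series} of an invariant is its generating function in the number
of nodes. Let $\theta=z\,d/dz$.

\subsection{The plane and the quadric}
\begin{lm}\label{loc}
Let $S$ be $\proj^2$ or $\proj^1\times\proj^1$. The series of $F$ is
$e^A\varphi$. For a divisor $H$, the series of $\omega\cdot f^*H$ is
$e^A(\alpha\,LH+\beta\,KH)$.
\end{lm}
\begin{proof}
We first count curves with a node at a given point or on a given curve. The
answer has the form given by Kazarian [K]. Here it follows from localization.

Take the closure in $S^j\times S^{[3j]}$ of the graph of the map sending $j$
distinct points to the union of their first-order neighborhoods. Let
$m_j\in H^*(S^j)[\xi]$ be the push-forward from this closure of the Euler
class of $L^{[3j]}\otimes\oh(\xi)$, where $\xi$ is the hyperplane class of
$|L|$. This class represents the closure of the locus of $j$-nodal curves with
ordered nodes [Go, \S5].

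The class $m_j$ lifts to torus equivariant cohomology. On $\com^2$ the same
construction gives a polynomial $\mu_j(v,t_1,t_2)$ of degree $3j$, symmetric
in the tangent weights $t_1,t_2$. Here $v$ is the weight of $L\otimes\oh(\xi)$.
Define $\mathsf R=\sum\mathsf R_jz^j$ by
$$\sum_j\frac{\mu_j\,z^j}{j!\,(t_1t_2)^j}=\exp\frac{\mathsf R}{t_1t_2}.$$
At a fixed point of $S^j$, the class $m_j$ is a product of such polynomials,
one for each fixed point of $S$. For an equivariant class $\eta$ on $S$,
localization therefore gives
$$\sum_j\frac{z^j}{j!}\int m_j=\exp\int_S\mathsf R,\qquad
\sum_j\frac{z^j}{j!}\int m_j\sum_i pr_i^*\eta
=\Big(\int_S\eta\,\theta\mathsf R\Big)\exp\int_S\mathsf R,$$
where $\int_S$ is the localization sum. Taking $\eta$ to be the class of a
fixed point shows that each $\mathsf R_j$ is a polynomial. It is homogeneous
of degree $j+2$. In the nonequivariant limit, with $\xi=1$,
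$$\mathsf R_j=\rho_j(1+L)^{j+2}+\sigma_j(1+L)^{j+1}K+
(\text{multiples of $K^2$ and $c_2$}).$$
Put $\rho=\sum\rho_jz^j$ and $\sigma=\sum\sigma_jz^j$. Comparison with $A$
gives
\begin{equation}\label{rs}
2a_1=(\theta+1)(\theta+2)\rho,\qquad a_2=(\theta+1)\sigma.
\end{equation}
The number $M(pt)$ of curves with a node at a given point has series
$e^A\theta\rho$. The number $M(H)$ with a node on $H$ has series
$e^A\,\theta\big((\theta+2)\rho\,LH+\sigma\,KH\big)$.

By adjunction, $\omega=f^*(K+L)+\pi^*\xi-\mathcal C$ on $U$, where
$\mathcal C$ is the closure of the preimage of the nodes of the general
members. Clearly $\mathcal C\cdot f^*H=2M(H)$. To find $\mathcal C\cdot s_a$,
let $p_a$ move. Then $s_a$ is a general fiber of the map to $S$ from the
universal curve through the other points, and the preimage of the nodes has
degree $2M(pt)$ over $S$. Hence
$$F=N-2M(pt),\qquad \omega\cdot f^*H=N\,(K+2L)H-2M(H).$$
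By (\ref{rs}), $\varphi=1-2\theta\rho$, $\alpha=2-2\theta(\theta+2)\rho$, and
$\beta=1-2\theta\sigma$.
\end{proof}

On these two surfaces, with $L$ sufficiently ample, curves with at most
$\delta+1$ nodes are irreducible. So $\Delta=(\delta+1)N_{\delta+1}$ has
series $e^AA'$. Since $k=\chi(L)-2-\delta$, the series of $kF$ is
$(\chi(L)-2-\theta)(e^A\varphi)=e^A\mathsf P$. The series of $B$ is
$-e^A\mathsf B$. Theorem \ref{dp} now gives both formulas of Theorem
\ref{ample} for the plane and the quadric.

\subsection{Other surfaces}
For sufficiently ample $L$, the system $|L|$ is versal for the singularities
of its members outside a locus of codimension greater than $\delta+1$. So
$V_\delta$ has the local structure recalled in Section \ref{arith}, with
$b=\delta+1$. This gives the arithmetic genus in terms of $\hat\gamma$ and
$\kappa$.

Call an invariant {\em linear} if its series is $e^A$ times a linear form in
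$L^2,LK,K^2,c_2$ with universal coefficients in $\mathbb Q[[z]]$. The Chern
numbers of sufficiently ample bundles on the plane and the quadric span
$\mathbb Q^4$. The expressions claimed for $\kappa$ and for
$2\hat\gamma-2+2N_\delta$ are linear. It remains to see that these two
invariants are linear.

By [L-T, Theorem 3.1], the generating function of curves with prescribed
singularities is the exponential of a universal linear form in the Chern
numbers. Taking the terms with one cusp and any number of nodes shows that
$\kappa$ is linear.

For $\hat\gamma$ we use the method of [K-S-T]. For a reduced curve $Y\in|L|$
of arithmetic genus $p$, define $n_j(Y)$ by
$$\sum_n\chi_{top}(Y^{[n]})\,q^n=\sum_jn_j(Y)\,q^j(1-q)^{2p-2-2j}.$$
By [S], $n_j(Y)$ is the multiplicity of the closure of the $j$-nodal locus in
the versal deformation of the singularities of $Y$. So the integral of $n_j$
with respect to Euler characteristic, over a general $\proj^m\subset|L|$, is
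$0$ for $m<j$ and $N_j$ for $m=j$. For $m=j+1$ it is
$E_j=2-2\hat\gamma+\kappa$, computed for $V_j$.

The relative Hilbert scheme over $\proj^m$ is the zero locus of a transverse
section of $L^{[n]}\boxtimes\oh(1)$. Let $\eta_i$ be the Chern roots of
$L^{[n]}$, and expand
$$\mathcal D=(1-q)^{2-2p}\sum_nq^n\int_{S^{[n]}}c(T_{S^{[n]}})
\prod_i\frac{\eta_i+\xi}{1+\eta_i+\xi}
=\sum_j\mathcal D_j(\xi)\,\frac{q^j}{(1-q)^{2j}}.$$
The integral of $n_j$ over $\proj^m$ is then
$[\xi^m](1+\xi)^{m+1}\mathcal D_j$. Hence
$$\mathcal D_j=N_j\,\xi^j+\big(E_j-(j+2)N_j\big)\,\xi^{j+1}+\cdots.$$
By the multiplicativity theorem [E-G-L, Theorem 4.2], $\log\mathcal D$ is a
universal linear form in the Chern numbers. Substitute $q/(1-q)^2=z/\xi$ and
take the coefficient of $\xi$ in $\log\mathcal D$. It follows that
$E_j-(j+2)N_j$ is linear. So is $jN_j$, whose series is $e^A\theta A$. Hence
$2\hat\gamma-2+2N_\delta$ is linear, and Theorem \ref{ample} is proven.

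\subsection{Severi degrees do not suffice}
We prove Theorem \ref{none}. Let $E=\sum_{n\geq1}\sigma_1(n)q^n$, where
$\sigma_1(n)$ is the sum of the divisors of $n$. A dot denotes $q\,d/dq$. The
G\"ottsche--Yau--Zaslow formula [T] gives
$$z=\dot E,\qquad a_1=\tfrac12\log(z/q).$$
So $y=za_1'$ equals $\frac12(1-\dot E/\ddot E)$, and $z\alpha=2E$. Chazy's
equation $\dddot E=(1-24E)\ddot E+36\dot E^2$ integrates the definition of
$\varphi$:
$$30z^2\varphi=\dot E-\ddot E+36E\dot E.$$
The series $E,\dot E,\ddot E$ generate the same field as the Eisenstein series
of weights $2,4,6$, so they are algebraically independent. Therefore $z$ and
$y$ are algebraically independent, and $\varphi\notin\com(z,y)$.

Suppose an identity as in Theorem \ref{none} holds. Write $P$ and the $P_j$ as
polynomials in $d$ and $\delta$. Fix $\delta$ and let $d$ be large. The
quadratic terms vanish, since a nonzero one has $g_1+g_2\leq\binom{d-2}{2}$.
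Also $N_{d,g-j}=[z^\delta]z^{-j}e^A$, where $A=a_1d^2+O(d)$. By Theorem
\ref{plane} and Lemma \ref{loc},
$$G=[z^\delta]\,e^A(b_2d^2+b_1d+b_0),\qquad
b_2\in\tau\,\varphi\,\big(\tfrac12-y\big)+\com(z,y).$$
Here $b_i\in z^{-1}\com[[z]]$, and $\tau\neq0$ is the coefficient of $kF$ in
$G$. In particular $b_2\notin\com(z,y)$.

For each $\delta$, both sides of the identity are polynomials in $d$.
Multiply $P$ and the $P_j$ by $(\delta+1)\cdots(\delta+m)$, to remove the
negative powers of $z$. We obtain in $\com((z))[d]$ the equation
$$e^{-A}P(d,\theta)\big(e^A(b_2d^2+b_1d+b_0)\big)
=\sum_je^{-A}P_j(d,\theta)\big(z^{-j}e^A\big).$$
Give $d$ weight $1$ and $\delta$ weight $2$. Let $\barr P$ and $\barr P_j$ be
the parts of top weight. Since $e^{-A}\theta e^A=\theta+yd^2+O(d)$, the
leading coefficient in $d$ on the left is $\barr P(1,y)\,b_2\neq0$. On the
right it is $\sum\barr P_j(1,y)z^{-j}$, summed over the $P_j$ of greatest
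weight. This sum cannot cancel, as $z$ and $y$ are independent. Hence
$b_2\in\com(z,y)$, a contradiction.

The argument does not decide whether one of $T$ and $F$ alone would suffice.

\section{Low Genus and Low Degree}
In genus $0$, the equation $\lambda=0$ expresses $F$ through $N$, $T$, and
$\Delta$. The number $T$ is in turn a quadratic expression in the $N_{d,0}$
[V, \S3.2]. So Theorem \ref{plane} returns the genera of [P1] in terms of
Severi degrees.

In genus $1$, $\omega$ is numerically $\lambda$ fibers plus the rational
components of the reducible fibers, and $12\lambda=\binom{d-1}{2}N_{d,0}$. A
rational component of degree $d_1$ meets $3d_1-1$ sections. Summing over the
reducible fibers,
$$\NN^2=9N+6d\lambda+\sum(6d_1-1),\qquad \Psi=(3d-1)\lambda+\sum(3d_1-1).$$
Equation (\ref{key}) becomes
$$N_{d,1}=\frac1{12}\binom d3N_{d,0}+\sum_{d_1+d_2=d}\frac{3d_1-2}{9}\,d_1d_2
\binom{3d-1}{3d_1-1}N_{d_1,0}N_{d_2,1}.$$
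This is the recursion of [E-H-X], proven in [P2] from Getzler's relation; see
also [R].

The following table gives some values of Theorem \ref{plane}.

\begin{center}
\begin{tabular}{|r|r||r|r|r|r||r|r|r|r|}\hline
$d$&$g$&$N$&$T$&$F$&$\Delta$&$\lambda$&$\tilde\gamma$&$\hat\gamma$&$\gamma$\\
\hline
4&0&620&2184&428&2124&0&725&1685&5447\\
4&1&225&1010&185&2025&155&266&486&2676\\
4&2&27&144&25&450&45&16&28&325\\
5&3&7915&49580&6685&147900&16395&21066&30906&191511\\
5&4&882&6106&800&23745&2807&1751&2448&22790\\
6&8&2370&21708&2234&123930&16380&5695&7327&103771\\
\hline
\end{tabular}
\end{center}

\noindent
The first row agrees with [P1], and the second with the values of
$\hat\gamma$ and $\gamma$ in [V]. The third satisfies the genus $2$ relation
$10\lambda=\Delta$. In the fourth, the hyperelliptic class
$9\lambda-\delta_0-3\delta_1$ has degree $9\cdot16395-4\cdot36855=135$. This
is Graber's count of hyperelliptic quintics of genus $3$, quoted in [V].

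\begin{thebibliography}{E-H-X}
\bibitem[B]{B} P. Bousseau, {\em Tropical refined curve counting from higher
genera and lambda classes}, Invent. Math. 215 (2019).
\bibitem[C-H]{CH} L. Caporaso and J. Harris, {\em Counting plane curves of any
genus}, Invent. Math. 131 (1998).
\bibitem[C-S]{CS} C. Camacho and P. Sad, {\em Invariant varieties through
singularities of holomorphic vector fields}, Ann. of Math. 115 (1982).
\bibitem[D-H]{DH} S. Diaz and J. Harris, {\em Geometry of the Severi variety},
Trans. Amer. Math. Soc. 309 (1988).
\bibitem[E-G-L]{EGL} G. Ellingsrud, L. G\"ottsche, and M. Lehn, {\em On the
cobordism class of the Hilbert scheme of a surface}, J. Algebraic Geom. 10
(2001).
\bibitem[E-H-X]{EHX} T. Eguchi, K. Hori, and C.-S. Xiong, {\em Quantum
cohomology and Virasoro algebra}, Phys. Lett. B 402 (1997).
\bibitem[F]{F} M. Fedorchuk, {\em Linear sections of the Severi variety and
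moduli of curves}, arXiv:0710.1623.
\bibitem[Gi]{Gi} A. Givental, {\em Gromov--Witten invariants and quantization
of quadratic Hamiltonians}, Mosc. Math. J. 1 (2001).
\bibitem[Go]{Go} L. G\"ottsche, {\em A conjectural generating function for
numbers of curves on surfaces}, Comm. Math. Phys. 196 (1998).
\bibitem[H]{H} J. Harris, {\em On the Severi problem}, Invent. Math. 84 (1986).
\bibitem[K]{K} M. Kazarian, {\em Multisingularities, cobordisms, and
enumerative geometry}, Russian Math. Surveys 58 (2003).
\bibitem[K-S-T]{KST} M. Kool, V. Shende, and R. Thomas, {\em A short proof of
the G\"ottsche conjecture}, Geom. Topol. 15 (2011).
\bibitem[L-T]{LT} J. Li and Y.-J. Tzeng, {\em Universal polynomials for
singular curves on surfaces}, Compos. Math. 150 (2014), arXiv:1203.3180.
\bibitem[P1]{P1} R. Pandharipande, {\em The canonical class of
$\barr{M}_{0,n}(\proj^r,d)$ and enumerative geometry}, Internat. Math. Res.
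Notices (1997).
\bibitem[P2]{P2} R. Pandharipande, {\em A geometric construction of Getzler's
elliptic relation}, Math. Ann. 313 (1999).
\bibitem[R]{R} Z. Ran, {\em Bend, break and count II: elliptics, cuspidals,
linear genera}, arXiv:alg-geom/9708013.
\bibitem[S]{S} V. Shende, {\em Hilbert schemes of points on a locally planar
curve and the Severi strata of its versal deformation}, Compos. Math. 148
(2012).
\bibitem[T]{T} Y.-J. Tzeng, {\em A proof of the G\"ottsche--Yau--Zaslow
formula}, J. Differential Geom. 90 (2012).
\bibitem[V]{V} R. Vakil, {\em Enumerative geometry of plane curves of low
genus}, arXiv:math/9803007.
\end{thebibliography}
\end{document}
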